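\documentclass[aps,prl,twocolumn,amsmath]{revtex4}

\begin{document}

\title{Wave function recombination instability at arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The merging of two condensates with a relative phase close to $\pi$ is
unstable. We analyze this instability for any strength of the repulsive
nonlinearity, without truncating the mode expansion. For a trapped-atom
interferometer with a symmetric potential $V(x)$ we prove that every real
growth rate obeys $\gamma^{2}<\frac12\sup(-V'/x)$, whatever the number of
atoms. The constant $\frac12$ cannot be improved. For the two-wire beam
interferometer we prove that there is a second, transverse instability.
It is present at every nonlinearity and has no cutoff at small splitting.
\end{abstract}

\maketitle

Guided-atom interferometers measure a phase by merging two condensates
\cite{Hansel,Hinds}, and atom chip experiments have shown that
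interactions strongly affect the outcome \cite{Jo,Berrada}. Stickney and
Zozulya \cite{SZ} found that the antisymmetric state, which corresponds to
a phase difference $\pi$, is unstable during the merging. They calculated
the growth rate $\gamma$ from two linear modes, obtained a cutoff at small
well separation, and concluded that trapped-atom and beam interferometers
behave alike. Stronger nonlinearities have since been studied numerically
\cite{Negretti,Ichihara,Middelkamp}. Rigorous results cover small
amplitudes or weak tunneling \cite{Kirr,Fukuizumi}, weak potentials
\cite{PK}, point defects \cite{Ianni}, and instability criteria that give
no rate \cite{Jackson}. At high density the antisymmetric state is a dark
soliton \cite{Pelinovsky}, and the asymptotic equation of motion
$\ddot x=-V'/2$ \cite{Busch,Konotop} predicts $\gamma^{2}=-V''(0)/2$. We
know of no earlier bound on $\gamma$ that is uniform in the nonlinearity.

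In this paper we obtain three results for the full linearized equation.
The two-mode formula is replaced by upper and lower bounds,
Eq.~(\ref{twosided}), that do not require weak nonlinearity. In one
dimension we prove a sharp ceiling on the growth rate that does not depend
on the nonlinearity at all, Eq.~(\ref{ceiling}). For the two-wire guide we
give an exact criterion for a transverse instability and show that it
occupies part of the region regarded as stable in Ref.~\cite{SZ}. As in
that work, growth rates refer to a fixed shape of the potential.

In the units of Ref.~\cite{SZ} the condensate obeys
\begin{equation}
 i\partial_t\psi=\left[-\tfrac12\nabla^{2}+V+N|\psi|^{2}\right]\psi ,
 \qquad \int|\psi|^{2}=1,
\end{equation}
in one or two dimensions, with $N>0$. The potential is twice continuously
differentiable, even in $x$, and tends to infinity at large distances.
The antisymmetric state $\psi=N^{-1/2}u\,e^{-i\mu t}$ minimizes the energy
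among functions odd in $x$. It is unique up to a phase \cite{Brezis}, and
we take $u>0$ for $x>0$. Define
\begin{equation}
 L_-=-\tfrac12\nabla^{2}+V-\mu+u^{2},\qquad L_+=L_-+2u^{2},
\end{equation}
so that $L_-u=0$, and write $L_\pm[h]$ for the quadratic forms
$\langle h,L_\pm h\rangle$. A perturbation $u\to u+a-ib$ with $a$ and $b$
proportional to $e^{\lambda t}$ satisfies
\begin{equation}\label{eig}
 L_+a=\lambda b,\qquad L_-b=-\lambda a .
\end{equation}
Each parity class can be treated separately. If $h\ne0$ vanishes at $x=0$,
then
\begin{equation}\label{pos}
 L_+[h]>L_-[h]=\tfrac12\int u^{2}|\nabla(h/u)|^{2}\ge0 .
\end{equation}

Suppose that $L_+>0$ in some class. Then Eq.~(\ref{eig}) is the
self-adjoint problem $-L_-b=\lambda^{2}L_+^{-1}b$, and we can use the
standard consequences of the minimax principle \cite{VK,Grillakis}. All
$\lambda^{2}$ are real, the number of growing modes equals the number of
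negative eigenvalues of $L_-$, and the largest growth rate is given by
\begin{equation}\label{var}
 \gamma^{2}=\max_f\frac{-L_-[f]}{\langle f,L_+^{-1}f\rangle}.
\end{equation}
By Eq.~(\ref{pos}), perturbations odd in $x$ never grow.

Consider a class in which the two lowest eigenvalues of $L_-$ are
$-\Delta<0$ and $\delta>0$. By Sturm's oscillation theorem this is always
true of the even class in one dimension. Let $e$ be the normalized lowest
eigenfunction, and set
\begin{equation}
 m=\int u^{2}e^{2},\qquad
 \eta=\frac{2}{m\delta}\int(u^{2}-m)^{2}e^{2}.
\end{equation}
If $\Delta<2m/(1+\eta)$, the class contains exactly one growing mode, and
\begin{equation}\label{twosided}
 \Delta\left(\frac{2m}{1+\eta}-\Delta\right)\le\gamma^{2}
 \le\Delta\,(2m-\Delta).
\end{equation}
To see this, write $a=\alpha e+h$ with $h\perp e$. The Schwarz inequality
gives
\[
 L_+[a]\ge-\Delta\alpha^{2}+\delta\|h\|^{2}
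 +\frac2m\left[m\alpha+\langle(u^{2}-m)e,h\rangle\right]^{2}.
\]
The minimum of the right-hand side over $h$ is $k\alpha^{2}$ with
$k=2m/(1+\eta)-\Delta$. Hence $L_+>0$ and
$\langle e,L_+^{-1}e\rangle\le1/k$, and the choice $f=e$ in
Eq.~(\ref{var}) gives the lower bound. The upper bound follows from
$-L_-[f]\le\Delta\langle e,f\rangle^{2}\le
\Delta\,L_+[e]\,\langle f,L_+^{-1}f\rangle$.

For small $N$ we have $\eta=O(N)$ and, to first order,
$m=N\kappa_{1122}$ and
$\Delta=\Delta\omega+N(\kappa_{2222}-\kappa_{1122})$. Here $\Delta\omega$
is the splitting of the two lowest linear modes $\phi_{1,2}$ and
$\kappa_{iijj}=\int\phi_i^{2}\phi_j^{2}$. The upper bound then becomes the
formula of Ref.~\cite{SZ}.

We now turn to the trapped-atom interferometer, for which the problem is
one-dimensional. Let $\Omega\ge0$ be any constant such that
$V'(x)\ge-\Omega^{2}x$ for $x>0$. We will prove that for all $N>0$ every
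real eigenvalue $\lambda=\gamma>0$ of Eq.~(\ref{eig}) satisfies
\begin{equation}\label{ceiling}
 \gamma^{2}<\tfrac12\Omega^{2}.
\end{equation}
No assumption is made about the sign of $L_+$ or the number of wells. The
proof has three steps: an inequality for trial functions, the construction
of a trial function, and an estimate of the resulting integrals. Until we
reach the beam interferometer, all forms and scalar products are taken
over $x>0$.

The first step is to show that if $\gamma>0$ is an eigenvalue, then
\begin{equation}\label{trial}
 L_+[w]\ge\gamma^{2}\langle w,f\rangle
\end{equation}
for any real $w$ and $f$ of finite energy with $L_-f=-w$ and $f'(0)=0$.
Equations (\ref{eig}) with $\lambda=\gamma$ are the stationarity
conditions for
\[
 {\cal B}(a,b)=L_+[a]-2\gamma\langle a,b\rangle-L_-[b].
\]
They have no nontrivial solution with $a(0)=b(0)=0$, because odd
perturbations do not grow. By the Fredholm alternative there is a unique
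decaying solution $(a,b)$ on $x>0$ with given values $a(0)=p$, $b(0)=q$.
Denote its value of ${\cal B}$ by $D(p,q)$. This is a quadratic form in
two variables. For $h(0)=0$, stationarity and Eq.~(\ref{pos}) give
\begin{equation}\label{saddle}
 {\cal B}(a,b+h)\le D(p,q)\le{\cal B}(a+h,b).
\end{equation}
Let $(a_1,b_1)$ and $(a_2,b_2)$ correspond to $(p,q)=(1,0)$ and $(0,1)$.
The left inequality yields
\begin{align*}
 D(1,0)+D(0,1)&\ge{\cal B}(a_1,-a_2)+{\cal B}(a_2,a_1)\\
 &=2\int u^{2}(a_1^{2}+a_2^{2})\,dx>0 .
\end{align*}
The growing mode is even, so it is stationary under all variations,
including those at $x=0$. Its boundary values are therefore a null vector
of $D$. A symmetric $2\times2$ matrix with a null vector and a positive
trace is nonnegative, so $D\ge0$.

Now take the solution $(a,b)$ with $p=w(0)$ and $q=\gamma f(0)$. Since
$\gamma f$ is a stationary point of ${\cal B}(w,\cdot)$,
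\[
 {\cal B}(w,\gamma f)={\cal B}(w,b)+L_-[b-\gamma f]\ge D(p,q)\ge0 .
\]
The left-hand side equals $L_+[w]-\gamma^{2}\langle w,f\rangle$, which
proves Eq.~(\ref{trial}).

In the second step we construct $w$ and $f$. Put $v=u/u'(0)$ and let $x_0$
be the first positive zero of $v'$. For $0<X\le x_0$ let $w$ be the
solution of
\[
 L_+w=0,\qquad w(0)=1,\qquad w(X)=0,
\]
continued by zero beyond $X$. By Eq.~(\ref{pos}) it exists and is positive
on $[0,X)$. With $Q=-w'(0)$ we have $L_+[w]=Q/2$. Let $\chi$ be the
solution of $L_-\chi=0$ with $\chi(0)=1$ and $\chi'(0)=-Q$. Then
\begin{equation}\label{wronskian}
 v'\chi-v\chi'=1,
\end{equation}
so $\chi/v$ decreases and $\chi$ changes sign at most once. On $[0,X]$
introduce
\begin{align*}
 S&=v'w-vw', & S'&=-4u^{2}vw,\\
 W&=\chi w'-\chi'w, & W'&=4u^{2}\chi w .
\end{align*}
The function $S$ is positive, because it decreases and $S(X)>0$. The
function $W$ is positive on $(0,X]$. Up to the zero of $\chi$ this follows
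from $W(0)=0$ and $W'>0$, and beyond it from the identity $vW=w-S\chi$.
Since $(w/\chi)'=W/\chi^{2}$, we have $\chi\le w$ wherever $\chi>0$. Since
$u'\ge0$ and $W=O(x^{3})$ at the origin, integration by parts gives
\begin{equation}\label{H}
 H(x)\equiv\int_0^{x}\chi w\,dx
 =\frac{W}{4u^{2}}+\int_0^{x}\frac{Wu'}{2u^{3}}\,dx>0 .
\end{equation}

Let $J(x)=\int_x^{\infty}vw\,dx$ and $J_0=J(0)$. Differentiation with the
help of Eq.~(\ref{wronskian}) shows that
\[
 f=2\chi J+2v\,(QJ_0+H)
\]
satisfies $L_-f=-w$ and $f'(0)=0$. Beyond $X$ it is a multiple of $v$, so
it has finite energy. Moreover, $\langle w,f\rangle=2(B+QJ_0^{2})$, where
\[
 B=2\int_0^{X}J\chi w\,dx=2\int_0^{X}vwH\,dx>0 .
\]
Equation (\ref{trial}) now reads
\begin{equation}\label{key}
 Q\,(1-4\gamma^{2}J_0^{2})\ge4\gamma^{2}B>0 .
\end{equation}
Both factors on the left are continuous in $X$ and cannot vanish. The
second tends to one as $X\to0$. Hence both are positive for all
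$X\le x_0$. From here on we set $X=x_0$.

The third step brings in the slope of the potential. Differentiating the
equation for $u$ gives $L_+v'=-V'v$. Therefore $P=v''w-v'w'$ obeys
\begin{equation}\label{P}
 P'=2V'vw,\qquad P(0)=Q>0,\qquad P(x_0)=0 .
\end{equation}
Let $x_1\le x_0$ be the first zero of $P$, and define
\[
 j(x)=\int_x^{x_1}vw\,dx,\qquad
 I=\int_0^{x_1}j\,dx=\int_0^{x_1}xvw\,dx .
\]
Integrating Eq.~(\ref{P}) from $x$ to $x_1$, we find
\begin{equation}\label{Pbar}
 0\le P\le\bar P\equiv2\Omega^{2}I \quad\mbox{on }[0,x_1].
\end{equation}
In particular $Q\le\bar P$. Since $(v'/w)'=P/w^{2}$, we have $v'\ge w$ on
this interval. At points where $\chi>0$ we also have
\[
 \frac{v'}{w}-1\le\bar P\int_0^{x}\frac{dx}{w^{2}}
 \le\bar P\int_0^{x}\frac{dx}{\chi^{2}}=\bar P\,\frac{v}{\chi}.
\]
Thus, for either sign of $\chi$,
\begin{equation}\label{pointwise}
 \chi v'\le\chi w+\bar P\,vw \quad\mbox{on }[0,x_1].
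\end{equation}
Write Eq.~(\ref{wronskian}) as $1=2\chi v'-(v\chi)'$, multiply it by $j$,
and integrate:
\[
 I=2\int_0^{x_1}j\chi v'\,dx-\int_0^{x_1}v^{2}\chi w\,dx .
\]
The last integral equals $W(x_1)/[4u'(0)^{2}]$ and is positive. Equations
(\ref{pointwise}) and (\ref{H}) then give
\begin{equation}\label{I}
 I<2\int_0^{x_1}vwH\,dx+\bar P\,j(0)^{2}\le B+\bar PJ_0^{2}.
\end{equation}
Finally, replacing $Q$ by $\bar P$ in Eq.~(\ref{key}) yields
$4\gamma^{2}(B+\bar PJ_0^{2})\le\bar P$. Together with Eq.~(\ref{I}) this
means $4\gamma^{2}I<2\Omega^{2}I$, which is Eq.~(\ref{ceiling}).

The ceiling coincides with the soliton estimate of
Refs.~\cite{Busch,Konotop} whenever one can take $\Omega^{2}=-V''(0)>0$.
To show that the constant is optimal, we verify that it is then approached
as $N\to\infty$. We assume for this purpose that $V\ge cx^{2}-C$ and
$|V'|\le C(1+|x|)$. Here and below $c$ and $C$ denote positive constants
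that do not depend on $N$.

The maximum principle gives $u^{2}\le\mu-\min V$. Together with
$\int(V-\mu)u^{2}\le0$ this implies $N\le C\mu^{3/2}$ and
$\int|V'|u^{2}\le C\mu^{5/2}$ for large $N$. In particular
$n=\mu-V(0)\to\infty$. Put $\xi=n^{1/2}x$ and $u=n^{1/2}U(\xi)$. Then
\[
 U_{\xi\xi}=2\left[U^{2}-1+O(1/n)\right]U,\qquad 0<\xi<2n^{1/2}.
\]
On any interval $|\xi-\xi_0|<R$ in this range, $A\cos[\pi(\xi-\xi_0)/2R]$
is a subsolution if $A^{2}\le1-\pi^{2}/8R^{2}-C/n$. Raising $A$ from zero
and using the maximum principle shows that $U(\xi_0)\ge A$. Every local
limit of $U$ therefore vanishes at the origin and tends to one at
infinity, so $U\to\tanh\xi$ locally, with its derivatives.

Now let $w>0$ be the solution of $L_+w=0$ with $w(0)=1$ that decays at
infinity, and again put $Q=-w'(0)$. In the scaled variables
\[
 -U^{2}(w/U)_\xi=4\int_\xi^{\infty}U^{3}w\,d\xi\le U_\xi(0).
\]
Thus $w/U$ decreases, it is bounded at $\xi=1$, and it is at most $C/\xi$
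for $\xi<1$. Hence $w$ is uniformly bounded and converges locally to the
bounded solution of the limiting equation, ${\rm sech}^{2}\xi$. For
$4\le\xi\le n^{1/2}$ the lower bound on $U$ gives $w_{\xi\xi}\ge w$.
Consequently $w\le Ce^{-\xi}$ up to $\xi=n^{1/2}/2$, and
$w\le CU\exp(-n^{1/2}/2)$ beyond that point. These bounds allow us to pass
to the limit in the integral of $P'=2V'vw$:
\begin{equation}\label{Q}
 Q=-\frac{2}{u'(0)}\int_0^{\infty}V'uw\,dx
 =\Omega^{2}n^{-3/2}\,[1+o(1)].
\end{equation}

Any even function can be written on $x>0$ as $\alpha w+h$ with $h(0)=0$,
and $L_+[\alpha w+h]=Q\alpha^{2}/2+L_+[h]$. So $L_+>0$ for large $N$,
there is exactly one growing mode, and
\[
 \langle f,L_+^{-1}f\rangle=\frac{2\langle w,f\rangle^{2}}{Q}
 +\sup_h\frac{\langle h,f\rangle^{2}}{L_+[h]} .
\]
Take $f=F(\xi)$ equal to one on $[0,R]$ and falling linearly to zero at
$2R$. With $h=U\tau$ we have
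$L_+[h]=n^{1/2}\int(\frac12U^{2}\tau_\xi^{2}+2U^{4}\tau^{2})\,d\xi$. On
$[0,2R]$ the function $U$ is comparable to $\xi$, so the Poincar\'e
inequality for radial functions in a three-dimensional ball gives
$L_+[h]\ge c_R\,n^{1/2}\int_0^{2R}h^{2}d\xi$. The supremum is therefore
$O(n^{-3/2})$, while the first term is of order $n^{1/2}$. Equations
(\ref{var}) and (\ref{Q}) give
\[
 \liminf_{N\to\infty}\gamma^{2}\ge\frac{\Omega^{2}}{2}\,
 \frac{\int(F^{2}{\rm sech}^{2}\xi-\frac12F_\xi^{2})\,d\xi}
 {\left(\int F\,{\rm sech}^{2}\xi\,d\xi\right)^{2}} .
\]
The last fraction tends to one as $R\to\infty$, so
$\gamma^{2}\to\Omega^{2}/2$.

The model potential of Ref.~\cite{SZ} is
$V=[1+(\beta-x^{2}/2)^{2}]^{1/2}$, where the control parameter $\beta>0$
sets the splitting. In this case $-V'/x=(\beta-x^{2}/2)/V$ is largest at
the origin, and
\begin{equation}\label{sup}
 \sup_{N>0}\gamma=\lim_{N\to\infty}\gamma
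 =\left[\frac{\beta}{2(1+\beta^{2})^{1/2}}\right]^{1/2}<\frac1{\sqrt2}.
\end{equation}
The two-mode expression for $\gamma^{2}$ is a polynomial in $N$ and cannot
describe this saturation. Its cutoff, however, survives at every $N$. By
Eq.~(\ref{P}) a real growth rate requires $\int_0^{x_0}V'vw\,dx<0$. This
fails by continuity for small $\beta$ at fixed $N$, because $V'>0$ for
$x>0$ when $\beta=0$.

The beam interferometer behaves differently. In polar coordinates the
two-wire potential of Refs.~\cite{Hinds,SZ} is
\begin{equation}
 V=\left[1+\beta^{2}-\beta r^{2}\cos2\theta+r^{4}/4\right]^{1/2},
\end{equation}
and $u$ is even in $y$. The instability of Ref.~\cite{SZ} is even in both
$x$ and $y$. We consider instead the transverse class, even in $x$ and odd
in $y$. We will show that in this class $L_+>0$ for all $\beta>0$ and
$N>0$. The number of growing transverse modes is then exactly the number
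of negative eigenvalues of $L_-$ in the class, and none of these modes
oscillates.

The function $g=-\partial_\theta u=y\,\partial_xu-x\,\partial_yu$ belongs
to the transverse class and decays rapidly. It satisfies
\begin{equation}\label{g}
 L_+g=u\,\partial_\theta V=2\beta xyu/V .
\end{equation}
The right-hand side is positive in the quadrant $x,y>0$, and $g\ge0$ on
its boundary. Let $g_-$ be the negative part of $g$ in this quadrant.
Multiplying Eq.~(\ref{g}) by $g_-$ gives $L_+[g_-]\le0$, so $g_-=0$ by
Eq.~(\ref{pos}). Next, let $\nu$ be the lowest transverse eigenvalue of
$L_+$. Its eigenfunction $h$ is positive for $y>0$. Integration over the
quadrant gives $\nu\int hg=\int hu\,\partial_\theta V>0$, and hence
$\nu>0$.

The same function provides an explicit condition for instability. By
Eq.~(\ref{g}),
\[
 L_-[g]=\tfrac12\int u^{2}\,\partial_\theta^{2}V
 -\tfrac12\int\left[\partial_\theta(u^{2})\right]^{2}.
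\]
With $s=\beta-(x^{2}-y^{2})/2$ we have $V\ge(1+s^{2})^{1/2}$ and
\[
 \partial_\theta^{2}V\le4\beta(\beta-s)/V\le4\beta(1+\beta^{2})^{1/2}.
\]
Since $u$ vanishes at $\theta=\pm\pi/2$, Wirtinger's inequality gives
$\int[\partial_\theta(u^{2})]^{2}\ge\int u^{4}$. The antisymmetric state
is therefore unstable whenever
\begin{equation}\label{window}
 0<4\beta(1+\beta^{2})^{1/2}<N\int|\psi|^{4}.
\end{equation}

To estimate the right-hand side, note that $V\le1+\beta+r^{2}/2$ and that
$\mu$ is at most twice the energy per atom. An odd Gaussian trial state of
squared width $1+N^{1/2}$ then gives $\mu\le C(1+\beta+N^{1/2})$, with $C$
independent of $\beta$. At least half of the atoms lie in the region
$V\le2\mu$, which is contained in the disk $r^{2}\le2\beta+4\mu$. By the
Schwarz inequality, $N\int|\psi|^{4}\ge cN/(1+\beta+N^{1/2})$. It follows
that for an absolute constant $c>0$ the instability is present for all
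\begin{equation}\label{range}
 0<\beta<c\,\min(N,N^{1/4}).
\end{equation}
There is thus no cutoff at small splitting for any $N$, and the unstable
range covers any given interval $(0,\beta_0]$ once $N$ is large enough.

For weak nonlinearity we can locate the end of this range. Let $\phi_x$
and $\phi_y$ be the degenerate dipole modes of the axially symmetric guide
$\beta=0$, and define
\[
 \kappa=\int\phi_x^{2}\phi_y^{2}=\tfrac13\int\phi_x^{4},\qquad
 d=\tfrac12\int\frac{r^{2}\phi_x^{2}}{(1+r^{4}/4)^{1/2}} .
\]
For $\beta=O(N)$, first-order perturbation theory gives a frequency
splitting $d\beta$ between these modes, and
$\Delta=2\kappa N-d\beta+O(N^{2})$, $m=\kappa N+O(N^{2})$, $\eta=O(N)$.
Let $N\to0$ at fixed $\beta/N$. For $0<d\beta<2\kappa N$,
Eq.~(\ref{twosided}) yields
\begin{equation}\label{weak}
 \gamma^{2}=d\beta\,(2\kappa N-d\beta)+O(N^{3}).
\end{equation}
For $d\beta>2\kappa N$ the operator $L_-$ is positive and the transverse
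class is stable. The peak rate $\kappa N$ is of the same order as that of
the instability found in Ref.~\cite{SZ}, but it occurs below the cutoff
obtained there. The growing mode mixes $\phi_y$ into $\phi_x$ with a
complex coefficient and so produces a vortex. This mechanism is known from
the snake instability of dark solitons \cite{Kuznetsov} and from numerical
and few-mode studies of harmonic traps \cite{Feder,Brand,Stockhofe}. What
we add is the exact criterion and the proof that the two-wire guide has
this instability at every nonlinearity.

These results have three consequences for interferometer design. First,
within the one-dimensional description the curvature of the barrier limits
the recombination instability however many atoms are used. In physical
units the limit is $[\max(-V'')/2M]^{1/2}$, where $M$ is the atom mass.
This limit does not cover oscillatory instabilities caused by mode
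resonances \cite{Zezyulin}, which can occur only when $L_+$ is not
positive. Secondly, a beam interferometer should not approach an axially
symmetric output guide slowly. For a ramp ending as
$\beta\propto e^{-t/T}$, the leading term of Eq.~(\ref{weak}) gives
$\int\gamma\,dt=\pi\kappa NT$. This is an adiabatic estimate of the gain,
since we have not solved the time-dependent problem. Finally, the
transverse mode is seeded by fluctuations or misalignments that break the
symmetry $y\to-y$, and not by a phase error. At weak nonlinearity it can
be avoided by keeping the output guide anisotropic, with $\beta$ above
$2\kappa N/d$.

\end{document}
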